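\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Finite-time stabilization of coupled 1D parabolic--hyperbolic systems with delay boundary control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finitely many reaction-diffusion equations coupled with finitely many transport equations on an interval. The couplings act in both directions, in the domain and at the boundary, and need not be small, smooth or triangular. We prove that controls located at one end, subject to any constant delay $D$, bring every state to zero in any time larger than $D+T_*$, where $T_*$ is explicit and independent of the couplings. For general boundary inputs, possibly a single one, we give necessary and sufficient conditions for stabilization at a prescribed exponential rate and for stabilization in finite time. This answers a question of Prieur and Tr\'elat. The controls are built by contour integration and implemented by a predictor. An example shows that coupling with a heat equation can nearly double the time needed to empty a transport equation.
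\end{abstract}

\section{Introduction and main results}

\subsection{Literature review and statement of the main results}

Boundary stabilization in one space dimension is well developed for parabolic systems and for hyperbolic systems. Much less is known when equations of both types interact.

The simplest mixed system is a reaction-diffusion equation with a delayed input, the delay being a transport equation. It was stabilized by backstepping in \cite{Krstic}, and by spectral truncation and the Artstein transformation by Prieur and Tr\'elat \cite{PT}. These authors asked whether several parabolic equations and a hyperbolic system, coupled at the boundary or in the domain, can also be stabilized through a delayed input. Truncation alone cannot decide this, because such a system may have infinitely many unstable modes.

Later designs cover particular coupling patterns: cascades \cite{LPT,DLM}, and structures suited to backstepping \cite{CVLS,DGJ}. Null controllability is known for specific physical models \cite{LZ,ZZ,EGGP}. The closest general results are \cite{BKL,KL}, which treat constant-coefficient systems on the torus with internal controls, by Fourier series. To our knowledge, no earlier result covers a bounded interval with arbitrary variable couplings.

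We impose no structure on the couplings. Let $p\ge1$, $q_\pm\ge0$ and $q=q_++q_-$. The state $U=(y,z)$ belongs to $H=L^2(0,1)^{p+q}$, with $y\in\R^p$ and $z=(z_+,z_-)\in\R^{q_+}\times\R^{q_-}$. We denote by $w$ the diffusive flux, set $X=(y,w,z)$, and consider
\begin{equation}\label{sys}
y_t=w_x+M_1(x)X,\qquad w=d(x)y_x+M_2(x)U,\qquad z_t+\Lambda(x)z_x=M_3(x)X .
\end{equation}
The matrices $M_i$ have entries in $L^\infty(0,1)$. The matrices $d$ and $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_q)$ are Lipschitz on $[0,1]$, and $d$ is symmetric positive definite. The first $q_+$ speeds $\lambda_j$ are positive and the others negative. First-order couplings are included, so \eqref{sys} covers thermoelasticity and the compressible Navier--Stokes equations linearized at a smooth steady flow with nonvanishing velocity. The boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
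\Pi_ey+(I-\Pi_e)(w-K_eU)&=g_e &&\text{at } x=e\in\{0,1\},\\
z_+-Q_0z_--R_0y&=h_0&&\text{at } x=0,\\
z_--Q_1z_+-R_1y&=h_1&&\text{at } x=1.
\end{aligned}
\end{equation}
The orthogonal projections $\Pi_e$ select the Dirichlet components, and the matrices $K_e,Q_e,R_e$ are arbitrary. We call $b=(g_0,g_1,h_0,h_1)$ the boundary data.

The input $u$ reaches the boundary after a delay $D\ge0$, and it vanishes for $t<0$. A \emph{predictor feedback of period $T$} is defined by a bounded linear map $\mathcal C$ from $H$ to inputs on $(0,T)$. At time $nT$ the controller computes $P_n=U(nT+D)$, which is determined by $U(nT)$ and by the inputs issued during $(nT-D,nT)$. It then issues
\begin{equation}\label{feedback}
u(nT+t)=(\mathcal CP_n)(t),\qquad 0\le t<T,\quad n=0,1,2,\dots
\end{equation}

Let $d_{\min}(x)$ and $d_{\max}(x)$ be the extreme eigenvalues of $d(x)$. Let $\lambda_\pm(x)$ be the smallest $|\lambda_j(x)|$ among the components of $z_\pm$, with $1/\lambda_\pm=0$ if $q_\pm=0$. Define
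\[
\tau_\pm=\int_0^1\frac{dx}{\lambda_\pm},\qquad
\ell=\int_0^1\frac{dx}{\sqrt{d_{\min}}},\qquad
\rho=\max_{[0,1]}\frac{\sqrt{d_{\max}}}{\lambda_+},\qquad
T_*=\tau_-+\tau_++\rho\ell .
\]

\begin{theorem}\label{thm1}
Let $g_0=0$, $h_0=0$ and $(g_1,h_1)(t)=u(t-D)$. For all coefficients as above, every $D\ge0$ and every $T>T_*$, there is a predictor feedback of period $T$, with $\mathcal C:H\to H^1_0(0,T)^p\times L^2(0,T)^{q_-}$, such that every closed-loop solution satisfies
\[
\sup_{t\ge0}\|U(t)\|\le C\|U(0)\|,\qquad U(t)=0\quad\text{for } t\ge D+T .
\]
In particular, for $D=0$ the system is null controllable in every time $T>T_*$.
\end{theorem}

The sum $\tau_-+\tau_+$ is Russell's time for the hyperbolic part \cite{Russell}. The term $\rho\ell$ is due to the interaction, and Section~\ref{sec:opt} shows that it cannot be dropped. That section also shows that $T_*$ is the minimal time, for all couplings, when $q_+=0$ and the speeds satisfy
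\begin{equation}\label{distinct}
\lambda_i(x)\ne\lambda_j(x)\qquad\text{for all } x\in[0,1] \text{ and } i\neq j .
\end{equation}

We next allow any number $m$ of inputs, at either end. Let $b(t)=Gu(t-D)$ with $u\in L^2_{\rm loc}$, where the matrix $G$ is only required to give $\Pi_eg_e=0$. For $s\in\C$ and $f\in H$, the \emph{stationary problem} is \eqref{sys}--\eqref{bc} with $U_t$ replaced by $sU-f$. It is a linear ODE for $X$, of dimension $2p+q$, with $2p+q$ boundary conditions. We attach three objects to it.
\begin{itemize}
\item $\kappa(s)\in(0,\infty]$ is the least constant such that, for every $f$, the stationary problem has a solution with $b=Gu$ for some $u\in\C^m$ and $\|U\|+|u|\le\kappa(s)\|f\|$.
\item $\Delta(s)$ is the square matrix that maps $X(0)$ to the boundary data of the corresponding solution of the ODE with $f=0$.
\item Let $E$ be the block of $M_3$ acting on $z$, and let $G_e$ be the block of $G$ producing $h_e$. Then
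\[
\mathcal H(s)=\big[\,I-Q_1\mathcal E_+Q_0\mathcal E_-\ ,\ G_1+Q_1\mathcal E_+G_0\,\big],\qquad
\mathcal E_\pm(s)=\operatorname{diag}\Big(\exp\int_0^1\frac{E_{jj}-s}{|\lambda_j|}\,dx\Big)_{\pm\lambda_j>0}.
\]
\end{itemize}

\begin{theorem}\label{thm2}
Let $D\ge0$ and $\alpha\ge0$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are $\alpha'>\alpha$ and $C$ such that every initial state admits a control with
\[\|U(t)\|+\|u\|_{L^2(t,t+1)}\le Ce^{-\alpha't}\|U(0)\|\qquad\text{for all } t\ge0.\]
\item[(ii)] The same holds with a control produced by a predictor feedback.
\item[(iii)] $\kappa$ is bounded on $\{\re s\ge-\alpha\}$.
\end{enumerate}
Under \eqref{distinct}, they are also equivalent to:
\begin{enumerate}
\item[(iv)] There is $c>0$ such that $\operatorname{rank}[\Delta(s),G]=2p+q$ and $\mathcal H(s)\mathcal H(s)^*\ge cI$ whenever $\re s\ge-\alpha$.
\end{enumerate}
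Moreover, the system is null controllable in some finite time if and only if $\kappa(s)\le Ce^{C|\re s|}$ on $\C$ for some $C$. In that case a predictor feedback brings every solution to zero in a fixed time.
\end{theorem}

The conditions in (iv) concern finite matrices and do not involve $D$. The second one involves only the speeds, $E$ and the hyperbolic boundary conditions. It is automatic if $q_+=0$ or $q_-=0$.

Bounds on $\kappa$ are Hautus tests. Their necessity is classical \cite{RW,WR}, but for general semigroups such tests do not characterize exact controllability \cite{JZ}. Related criteria are known for parabolic problems \cite{ABGM} and for difference equations \cite{CFMS}. We prove sufficiency for every Hilbert space system that can be null controlled by \emph{some} finite set of admissible inputs (Proposition~\ref{prop:hautus}).

\subsection{Presentation of the design method and organization of the paper}

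In the Laplace domain, transport modes vary in $x$ at a rate of order $|\re s|$ and diffusion modes at a rate of order $|s|^{1/2}$. Between two parabolas surrounding the imaginary axis these rates are separated. There we can solve the hyperbolic part from $x=0$ while keeping a two-point problem for the parabolic part. This allows us to suppress the wave reaching $x=0$ after time $\tau_-$. The Cauchy data at $x=0$ then become more and more regular. After a further time $\rho\ell$ they can be cut off, and the solution vanishes $\tau_+$ later. The construction misses a finite-dimensional space of initial states, which is recovered by a uniqueness argument.

Several ingredients are classical. The predictor is Artstein's \cite{Artstein}. Cutting off Gevrey Cauchy data is the flatness method \cite{MRR}. Compactness--uniqueness is used for mixed systems in \cite{BKL}; see also \cite{Olive}. Proposition~\ref{prop:hautus} solves a corona problem \cite{Hormander}, using a reduction to determinants as in \cite{Fuhrmann} and a division formula in the style of \cite{Berndtsson}.

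Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:one} and~\ref{sec:two}. Section~\ref{sec:opt} discusses the control time. Section~\ref{sec:tech} proves a technical lemma, and Section~\ref{sec:con} concludes. We work with complex-valued solutions; real controls are obtained by taking real parts.

\section{Construction of the feedback and proof of Theorem \ref{thm1}}\label{sec:one}

\subsection{Reduction to the frequency domain}

Choose a positive diagonal Lipschitz matrix $\Theta(x)$ such that $\Theta_{jj}|\lambda_j|$ equals $1$ at the end where $z_j$ enters and is large at the end where it leaves. Set $V=\int_0^1(|y|^2+\langle\Theta z,z\rangle)\,dx$. Suppose $\Pi_eg_e=0$. Integration by parts and the trace inequality $|y(e)|^2\le\eps\|w\|^2+C_\eps\|U\|^2$ give, for regular solutions,
\begin{equation}\label{energy}
V'+c\|w\|^2+|z_-(t,0)|^2+|z_+(t,1)|^2\le CV+C|b|^2 .
\end{equation}
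Write \eqref{sys} as $U_t=\mathcal AU$, where $\mathcal A$ is defined when $X\in H^1(0,1)$. Let $A$ be the restriction of $\mathcal A$ to $b=0$. For large $\re s$, \eqref{energy} gives uniqueness for the stationary problem, hence existence. By the Lumer--Phillips theorem, $A$ generates a $C_0$-semigroup. By \eqref{energy}, boundary inputs with $\Pi_eg_e=0$ are admissible in the sense of \cite{TW}.

We fix $\beta>0$ so large that $e^{-(\beta-1)t}\|U(t)\|$ and $e^{-(\beta-1)t}z_-(t,0)$ have $L^2(0,\infty)$ norms at most $C\|U(0)\|$ when $b=0$. Let $Jg$ be the stationary solution with $s=\beta$, $f=0$ and $b=(0,g,0,0)$. Data $g_1\in H^1_0(0,T)^p$, including Dirichlet data, are handled by the substitution
\begin{equation}\label{lift}
U\mapsto U-Jg_1,\quad\text{which replaces } g_1 \text{ by the distributed source } J(\beta g_1-g_1').
\end{equation}

Let $\Phi(s)$ be the fundamental matrix of the stationary ODE, equal to $I$ at $x=0$. Let $\Psi(s)f$ be the solution with source $f$ that vanishes at $x=0$. Both are entire in $s$. Norms of functions of $x$ marked $\infty$ are supremum norms. We set
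\[
\gamma_s(x)=\frac{(\re s)_+}{\lambda_-(x)}+\frac{(\re s)_-}{\lambda_+(x)},\qquad
\tau(s)=\int_0^1\gamma_s\,dx=\tau_-(\re s)_++\tau_+(\re s)_- ,
\]
and we take square roots with $\re\sqrt s\ge0$.

\begin{lemma}\label{lem:cauchy}
For all $s\in\C$ and $\|f\|\le1$,
\[
\|\Phi(s)\|_\infty+\|\Psi(s)f\|_\infty\le C\exp\big(\tau(s)+\ell\re\sqrt s+C|s|^{1/4}\big).
\]
\end{lemma}

\begin{proof}
We may assume $|s|\ge1$. Set $\mu=\sqrt s$, $Y_\pm=\mu d^{1/4}y\pm d^{-1/4}w$ and $Y=(Y_+,Y_-)$. Then $|Y|$ is comparable to $|\mu||y|+|w|$, and the ODE becomes
\begin{equation}\label{diag}
Y_\pm'=\pm\mu d^{-1/2}Y_\pm+O(|Y|+|\mu||z|+|f|),\qquad z'=-s\Lambda^{-1}z+O(|Y|+|z|+|f|).
\end{equation}
For the unknown $(|\mu|^{-1/2}Y,z)$, the remainder matrix is $O(|\mu|^{1/2})$. The Hermitian part of the leading matrix is at most $\re\mu/\sqrt{d_{\min}}+\gamma_s$. Gronwall's lemma gives the result, powers of $|\mu|$ being absorbed by $e^{C|s|^{1/4}}$.
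\end{proof}

The factor $e^{\ell\re\sqrt s}$ prevents us from using $\Phi$ directly on $L^2$ signals. We therefore introduce an \emph{auxiliary problem}: it is the stationary problem in which the condition involving $h_1$ is replaced by $z_-(0)=\xi$. Set $\nu(s)=\sqrt{|\im s|/2}$.

\begin{lemma}\label{lem:aux}
Let $\varrho>\rho$. There are $\varrho',C>0$ such that the following holds for every large $R$. For $s$ in
\[
\mathcal P=\{\,|\im s|\ge R,\ -\nu(s)/\varrho\le\re s\le\nu(s)/\varrho'\,\},
\]
the auxiliary problem with $\Pi_eg_e=0$ has a unique solution, holomorphic in $s$. If $|\xi|+|g_0|+|g_1|+|h_0|+\|f\|\le1$, then
\[
|X(0)|\le C,\qquad |s|^{1/2}\|y\|_\infty+\|w\|_\infty+\|z\|_\infty\le Ce^{\tau(s)} .
\]
\end{lemma}

The proof is given in Section~\ref{sec:tech}. When $g_0=g_1=0$ and $h_0=0$, we write the solution as $F(s)f+N(s)\xi$. Note that $\re\sqrt s=\nu(s)+O(1)$ on $\mathcal P$.

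\subsection{Control of a subspace of finite codimension}

Until the end of Section~\ref{sec:loop} we take $D=0$, $g_0=0$ and $h_0=0$. Let $\mathcal Z_T$ be the space of initial states that can be steered to zero at time $T$ by controls $(g_1,h_1)\in H^1_0\times L^2$.

\begin{lemma}\label{lem:fredholm}
If $T>T_*$, then $\mathcal Z_T$ contains the range of $I-\mathcal K$ for some compact operator $\mathcal K$ on $H$.
\end{lemma}

\begin{proof}
Choose $\varrho>\rho$ and $\eps>0$ such that
\[
t_0=\tau_-+\eps,\qquad t_1=t_0+\varrho\ell+\eps\qquad\text{satisfy}\qquad t_1+\eps+\tau_+<T .
\]
Take $R$ so large that $\mathcal P$ contains the two half-lines $\re s=\beta$, $|\im s|\ge R$. Let $\Gamma_+$ be the part of $\partial\mathcal P$ in $\re s\ge\beta$. Let $\Gamma_-$ be the union of the rest of $\partial\mathcal P$ with the segment $[\beta-iR,\beta+iR]$. These contours are oriented as deformations of the two half-lines and of the whole line $\re s=\beta$, respectively.

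A hat denotes the Laplace transform in time. Inverse transforms are distributions, given by $\langle X,\phi\rangle=\frac1{2\pi i}\int\hat X(s)\hat\phi(-s)\,ds$. We only use test functions of a Gevrey class of order less than $3/2$. They are dense, and they satisfy
\begin{equation}\label{gevrey}
|\hat\phi(s)|\le C_\phi\, e^{-|s|^{2/3}}\max_{t\in\operatorname{supp}\phi}e^{-t\re s},\qquad s\in\C .
\end{equation}
This decay justifies the contour deformations below. Fix $U_0\in H$ with $\|U_0\|\le1$.

\emph{Step 1: suppressing the wave that reaches $x=0$.}
Let $X^0$ be the uncontrolled solution issued from $U_0$, extended by zero for $t<0$. Write $z^0_-(t,0)=\xi_1(t)+\xi_2(t)$, with $\xi_1$ supported in $[0,t_0]$ and $\xi_2$ in $[t_0,\infty)$. Then
\[
|\hat\xi_1(s)|\le Ce^{t_0(\re s)_-}\ \text{ on }\C,\qquad |\hat\xi_2(s)|\le Ce^{-t_0\re s}\ \text{ for }\re s\ge\beta .
\]
By uniqueness in Lemma~\ref{lem:aux}, $\hat X^0=FU_0+N(\hat\xi_1+\hat\xi_2)$ on $\mathcal P\cap\{\re s\ge\beta\}$.

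Define $X^1$ through its transform on the line $\re s=\beta$:
\[
\hat X^1(s)=N(s)\hat\xi_2(s)\ \text{ if }|\im s|\ge R,\qquad \hat X^1(s)=0\ \text{ otherwise}.
\]
This is a stationary solution with $f=0$. Its only nonzero boundary datum $\hat h_1$ is square integrable on the line, because $N$ is bounded there. Hence $X^1$ is the response of the system to an input $h_1\in e^{\beta t}L^2(\R)$ applied from $t=-\infty$. In particular $U^1$ is continuous in $H$.

On $\mathcal P\cap\{\re s\ge\beta\}$ we have $\|N\hat\xi_2\|_\infty\le Ce^{-\eps\re s}$. Moving the contour to the right gives
\[
X^1(t)=\frac1{2\pi i}\int_{\Gamma_+}e^{st}N(s)\hat\xi_2(s)\,ds\qquad\text{for } t<\eps .
\]
As a function of $U_0$, this is a norm-convergent integral of operators of finite rank. So $U^1(0)=\mathcal KU_0$ with $\mathcal K$ compact. For $t\ge0$, the difference $X^0-X^1$ is thus a controlled solution issued from $(I-\mathcal K)U_0$, with $g_1=0$ and $h_1\in L^2_{\rm loc}$.

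The transform of $X^0-X^1$ equals $FU_0+N\hat\xi_1$ on the two half-lines, and this expression extends to $\mathcal P$. On the segment the transform equals $\hat X^0$. Let $a(s)$ be the value of these functions at $x=0$. Since they solve the ODE with source $U_0$, they are equal to $\Phi(s)a(s)+\Psi(s)U_0$. Moving the contour to the left gives
\begin{equation}\label{rep}
\langle X^0-X^1,\phi\rangle=\frac1{2\pi i}\int_{\Gamma_-}\big(\Phi(\zeta)a(\zeta)+\Psi(\zeta)U_0\big)\hat\phi(-\zeta)\,d\zeta .
\end{equation}
The vector $a(\zeta)$ satisfies the homogeneous boundary conditions at $x=0$, and $|a(\zeta)|\le Ce^{t_0(\re\zeta)_-}$. Outside a bounded part of $\Gamma_-$ we have $\re\zeta=-\nu(\zeta)/\varrho$. With $\ell'=(t_1-t_0)/\varrho>\ell$, we therefore get
\begin{equation}\label{decay}
e^{t_1\re\zeta}|a(\zeta)|\le Ce^{-\ell'\re\sqrt\zeta},\qquad\zeta\in\Gamma_- .
\end{equation}

\emph{Step 2: cutting off the Cauchy data.}
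Choose $\eta$ satisfying \eqref{gevrey}, supported in $[t_1,t_1+\eps]$, with $\int\eta=1$. For $\re s\ge\beta+1$, set
\[
\tilde a(s)=\frac1{2\pi i}\int_{\Gamma_-}\frac{\hat\eta(s-\zeta)}{s-\zeta}\,a(\zeta)\,d\zeta,\qquad \hat X^2(s)=\Phi(s)\tilde a(s).
\]
In the time domain, this multiplies the Cauchy data by $\int_{-\infty}^t\eta$. We use \eqref{gevrey}, \eqref{decay} and the inequality $|\re\sqrt s-\re\sqrt\zeta|\le|s-\zeta|^{1/2}$ to obtain
\[
|\tilde a(s)|\le Ce^{-t_1\re s-\ell'\re\sqrt s}\int_{\Gamma_-}e^{-|s-\zeta|^{2/3}+\ell'|s-\zeta|^{1/2}}|d\zeta|\le Ce^{-t_1\re s-\ell'\re\sqrt s}.
\]
Since $\ell'>\ell$, Lemma~\ref{lem:cauchy} yields
\[
\|\hat X^2(s)\|_\infty\le Ce^{-(t_1-\tau_-)\re s-c|s|^{1/2}},\qquad\re s\ge\beta+1 .
\]
Hence $X^2$ is smooth in time and vanishes for $t\le t_1-\tau_-$, which is a positive number. It solves \eqref{sys} and the homogeneous boundary conditions at $x=0$. Its boundary data at $x=1$ are smooth and vanish near $t=0$.

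\emph{Step 3: extinction.}
Let $\phi$ be supported in $[t_2,\infty)$ with $t_2>t_1+\eps+\tau_+$. By Fubini's theorem,
\[
\langle X^2,\phi\rangle=\frac1{2\pi i}\int_{\Gamma_-}\bigg[\frac1{2\pi i}\int_{\re s=\beta+1}\Phi(s)\hat\phi(-s)\frac{\hat\eta(s-\zeta)}{s-\zeta}\,ds\bigg]a(\zeta)\,d\zeta .
\]
Fix $\zeta$. Away from $s=\zeta$, the inner integrand is bounded on $\re s\le\beta+1$ by
\[
C_\zeta\exp\big(-(t_2-t_1-\eps-\tau_+)|\re s|+C|s|^{1/2}-|s|^{2/3}\big).
\]
We can therefore move the line to $-\infty$. The bracket is then the residue $\Phi(\zeta)\hat\phi(-\zeta)$. In the same way, the term containing the entire function $\Psi$ in \eqref{rep} has integral zero. Thus $\langle X^0-X^1-X^2,\phi\rangle=0$.

The solution $X^0-X^1-X^2$ starts from $(I-\mathcal K)U_0$ and vanishes for $t>t_1+\eps+\tau_+$. Its datum $h_1$ is in $L^2(0,T)$. Its datum $g_1$ is smooth and compactly supported in $(0,T)$.
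\end{proof}

\subsection{Control of the entire state and closed loop}\label{sec:loop}

\begin{lemma}\label{lem:all}
If $T>T_*$, then $\mathcal Z_T=H$.
\end{lemma}

\begin{proof}
The spaces $\mathcal Z_t$ increase with $t$. For $t>T_*$ they contain a closed subspace of finite codimension, by Lemma~\ref{lem:fredholm}, so they are closed and of finite codimension. Hence there are $T_*<T_1<T_2\le T$ with $\mathcal Z_{T_1}=\mathcal Z_{T_2}=:\mathcal Z$.

Let $W$ be a complement of $\mathcal Z$. Take $0<t\le T_2-T_1$ so small that $e^{tA}$ induces a bijection from $W$ onto $H/\mathcal Z$. Given $U_0\in\mathcal Z$ and any control on $(0,t)$, we can choose $\chi\in W$ such that this control steers $U_0+\chi$ into $\mathcal Z=\mathcal Z_{T_1}$. Then $U_0+\chi\in\mathcal Z_{T_2}=\mathcal Z$, so $\chi=0$. Thus $\mathcal Z$ is invariant under the semigroup, and it contains all states reachable from $0$ in time $t$.

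Suppose $\mathcal Z\ne H$. The semigroup induced on the finite-dimensional space $H/\mathcal Z$ has a left eigenvector. This gives a nonzero bounded functional $\pi$, vanishing on $\mathcal Z$, with $\pi e^{t'A}=e^{\lambda t'}\pi$ for all $t'\ge0$.

Given $f\in H$, let $U_f$ be the state component of $\Psi(\lambda)f$. It satisfies $(\lambda-\mathcal A)U_f=f$ and the boundary conditions at $x=0$. For $\phi\in C_c^\infty(0,t)$, the function $\phi(t')U_f$ is a controlled solution with the additional source $\phi'U_f-\phi\mathcal AU_f$, and it vanishes at times $0$ and $t$. The contribution of the control at time $t$ lies in $\mathcal Z$. Duhamel's formula therefore gives
\[
0=\int_0^te^{\lambda(t-t')}\pi(\phi'U_f-\phi\mathcal AU_f)\,dt'=\pi(f)\int_0^te^{\lambda(t-t')}\phi(t')\,dt' .
\]
Hence $\pi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\mathcal CU_0$ be the null control of least norm for the undelayed system. This map is linear, and it is bounded by the closed graph theorem. Under \eqref{feedback}, $P_{n+1}$ is the state reached at time $T$ by the undelayed system from $P_n$ under the control $\mathcal CP_n$. Hence $P_0=e^{DA}U(0)$ and $P_n=0$ for $n\ge1$. So $u=0$ after time $T$, and $U=0$ after time $D+T$. The uniform bound follows from \eqref{energy} and \eqref{lift}.
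\end{proof}

\section{General inputs and proof of Theorem \ref{thm2}}\label{sec:two}

\subsection{Sufficiency of the Hautus test}

In this subsection $A$ generates a $C_0$-semigroup on an arbitrary Hilbert space $H$. The control operators $B$ and $B_0$ are admissible, and are defined on $\C^m$ and $\C^r$. We let $\kappa(s)$ be the least constant such that every $f\in H$ can be written $f=(s-A)U-Bu$ with $\|U\|+|u|\le\kappa(s)\|f\|$. The identity is understood in the extrapolation space $H_{-1}$. For \eqref{sys}--\eqref{bc} this agrees with the earlier definition. A Neumann series shows that
\begin{equation}\label{neumann}
\kappa(s')\le2\kappa(s)\qquad\text{if}\quad |s'-s|\le1/(2\kappa(s)).
\end{equation}

\begin{proposition}\label{prop:hautus}
Assume that $(A,B_0)$ is null controllable in some time $T_0$.
\begin{enumerate}
\item[(a)] If $\kappa$ is bounded on $\{\re s\ge-\alpha\}$ and $\alpha'<\alpha$, there is a linear map $U_0\mapsto u$ for which the solution of $U'=AU+Bu$, $U(0)=U_0$, satisfies $\|e^{\alpha't}(U,u)\|_{L^2(0,\infty)}\le C\|U_0\|$.
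\item[(b)] If $\kappa(s)\le Ce^{C|\re s|}$ on $\C$, then $(A,B)$ is null controllable in some finite time.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega=\{\re s\ge-\alpha\}$ in case (a), and $\Omega=\C$ in case (b). On $H\times\C^m\times\C^r$ define
\[
\mathcal L(s)(U,u,v)=(s-A)U-Bu-B_0v,
\]
and let $\pi_U$, $\pi_v$ be the projections on the first and last factors. The Laplace transform of the trajectory $(U,0,v)$ with least-norm null control on $[0,T_0]$ defines an entire right inverse $\mathcal R(s)$ of $\mathcal L(s)$, with $\|\mathcal R(s)\|\le Ce^{T_0|\re s|}$.

To eliminate $v$, we construct a map $\Sigma(s)$ on $\C^r$, holomorphic in the interior of $\Omega$, such that
\begin{equation}\label{Sigma}
\mathcal L(s)\Sigma(s)=0,\qquad\pi_v\Sigma(s)=I,\qquad\|\Sigma(s)\|\le Ce^{t_*|\re s|}
\end{equation}
for some $t_*>0$. In case (a) the bound is required only for $\re s\ge-\alpha'$. We call a function of $(s,\zeta)\in\C\times\Omega$ \emph{moderate} if it is bounded by $C(1+|s-\zeta|)^Ce^{C|\re s|+C|\re\zeta|}$ for some $C$.

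\emph{Step 1: solution at one point.}
Fix $\beta$ larger than the growth bound of $A$, and let $\zeta\in\Omega$. By admissibility, $U_v=(\beta+i\im\zeta-A)^{-1}B_0v$ satisfies $\|U_v\|\le C|v|$. Solve
\[(\zeta-A)\tilde U-Bu=(\beta-\re\zeta)U_v\]
with the bound given by $\kappa(\zeta)$. Then $\mathcal L(\zeta)(U_v+\tilde U,u,v)=0$. Doing this on a basis of $\C^r$ gives a linear map $S_\zeta$ with
\[\mathcal L(\zeta)S_\zeta=0,\qquad \pi_vS_\zeta=I,\qquad \|S_\zeta\|\le Ce^{C|\re\zeta|}.\]

\emph{Step 2: entire extension.}
Since $\mathcal L(s)S_\zeta=(s-\zeta)\pi_US_\zeta$, the entire function
\[S_\zeta(s)=S_\zeta-(s-\zeta)\mathcal R(s)\pi_US_\zeta\]
is annihilated by $\mathcal L(s)$. Set $\Sigma_\zeta(s)=S_\zeta(s)\operatorname{adj}(\pi_vS_\zeta(s))$ and $f_\zeta(s)=\det(\pi_vS_\zeta(s))$. These functions are moderate and entire in $s$, and
\begin{equation}\label{peak}
\mathcal L(s)\Sigma_\zeta(s)=0,\qquad\pi_v\Sigma_\zeta(s)=f_\zeta(s)I,\qquad f_\zeta(\zeta)=1 .
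\end{equation}

We now make them smooth in $\zeta$. By Cauchy's estimates, $|f_\zeta|\ge1/2$ on the disc of centre $\zeta$ and radius $\delta(\zeta)=ce^{-C|\re\zeta|}$. This radius varies slowly. So there is a smooth partition of unity $(\chi_j)$ on a neighbourhood of $\Omega$, subordinate to such discs with centres $\zeta_j\in\Omega$, with bounded overlap and $|\nabla\chi_j|\le C/\delta(\zeta_j)$. Replace $\Sigma_\zeta(s)$ and $f_\zeta(s)$ by
\[
\sum_j\chi_j(\zeta)\frac{\Sigma_{\zeta_j}(s)}{f_{\zeta_j}(\zeta)}\qquad\text{and}\qquad\sum_j\chi_j(\zeta)\frac{f_{\zeta_j}(s)}{f_{\zeta_j}(\zeta)} .
\]
The new functions are moderate and satisfy \eqref{peak}. In addition, $\bar\partial f_\zeta(s)$ is moderate, where $\bar\partial=\partial/\partial\bar\zeta$. It vanishes at $s=\zeta$, because $\sum_j\bar\partial\chi_j=0$.

\emph{Step 3: division.}
Choose $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$. Choose a smooth $\theta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $\sigma>0$ large, set
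\[
k(s,\zeta)=\hat\eta(s-\zeta)\big[\theta(\re\zeta)e^{\sigma(s-\zeta)}+(1-\theta(\re\zeta))e^{-\sigma(s-\zeta)}\big].
\]
Then $k=1$ and $\bar\partial k=0$ at $s=\zeta$. For every $n$,
\[
|k|+|\bar\partial k|\le C_n(1+|s-\zeta|)^{-n}e^{(\sigma+1)|\re s|-(\sigma-1)|\re\zeta|}.
\]
For $s$ in the interior of $\Omega$, define
\[
\Sigma(s)=\frac1{2\pi i}\int_{\partial\Omega}\frac{k\,f_\zeta(s)}{\zeta-s}\,\Sigma_\zeta(s)\,d\zeta
+\frac1\pi\int_\Omega\frac{f_\zeta(s)\,\bar\partial k+2k\,\bar\partial f_\zeta(s)}{s-\zeta}\,\Sigma_\zeta(s)\,d(\re\zeta)\,d(\im\zeta).
\]
The first integral is absent in case (b). The numerator in the second vanishes at $s=\zeta$, so its integrand is entire in $s$. For $|s-\zeta|<1$ this integrand is bounded by the maximum principle. If $\sigma$ is large enough, $\Sigma$ is therefore holomorphic and satisfies the bound in \eqref{Sigma}. Clearly $\mathcal L\Sigma=0$. Finally, $\pi_v\Sigma(s)$ is $I$ times the Cauchy--Pompeiu representation of the function $\zeta\mapsto k(s,\zeta)f_\zeta(s)^2$ at the point $\zeta=s$, where this function equals $1$. This proves \eqref{Sigma}.

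\emph{Step 4: return to the time domain.}
Define
\[
(\hat U,\hat u,0)=\Big(\int_0^{t_*}e^{-st}e^{tA}U_0\,dt,\,0,\,0\Big)+e^{-t_*s}\big(I-\Sigma(s)\pi_v\big)\mathcal R(s)e^{t_*A}U_0 .
\]
By \eqref{Sigma}, the last component is indeed zero, and $(s-A)\hat U-B\hat u=U_0$. The function $\mathcal R(s)e^{t_*A}U_0$ is the transform of an $L^2$ function supported in $[0,T_0]$.

In case (a), $(\hat U,\hat u)$ thus lies in the Hardy space $H^2(\re s>-\alpha')$, with norm at most $C\|U_0\|$. In case (b), it is entire and lies in $H^2(\re s>0)$, and its product with $e^{(2t_*+T_0)s}$ lies in $H^2(\re s<0)$. By the Paley--Wiener theorem it is the transform of a controlled trajectory issued from $U_0$. This trajectory satisfies the estimate in (a), and in case (b) it is supported in $[0,2t_*+T_0]$.
\end{proof}

\subsection{Stabilization in closed loop}

The proposition applies to \eqref{sys}--\eqref{bc}. Indeed, Lemma~\ref{lem:all} and \eqref{lift} provide a suitable $B_0$, if $h_1$, $g_1$ and $g_1'$ are regarded as independent inputs.

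The implication (ii)$\Rightarrow$(i) is clear. If (i) holds, the Laplace transform of the trajectory issued from $f$ solves the stationary problem for $\re s\ge-\alpha$, with a uniform bound. This gives (iii).

Assume (iii). By \eqref{neumann}, $\kappa$ is bounded on $\{\re s\ge-\alpha-3\eps\}$ for some $\eps>0$. Proposition~\ref{prop:hautus}(a) gives controls for the undelayed system with $\|e^{(\alpha+2\eps)t}(U,u)\|_{L^2}\le C\|U_0\|$. By \eqref{energy},
\[
\|U(T)\|\le C\|(U,u)\|_{L^2(T-1,T)}\le e^{-(\alpha+\eps)T}\|U_0\|
\]
for $T$ large. Let $\mathcal CU_0$ be the restriction of $u$ to $(0,T)$. The feedback \eqref{feedback} then gives $\|P_{n+1}\|\le e^{-(\alpha+\eps)T}\|P_n\|$, and (ii) follows.

If the system is null controllable in time $T$, so is the undelayed one. The Laplace transform of the trajectories with least-norm null control gives $\kappa(s)\le Ce^{T|\re s|}$. The converse is Proposition~\ref{prop:hautus}(b), and the loop is closed as in the proof of Theorem~\ref{thm1}.

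\subsection{Explicit form of the test}

It remains to prove (iii)$\Leftrightarrow$(iv) under \eqref{distinct}. For large $\re s$, $\kappa$ is bounded, $\Delta(s)$ is invertible and $\mathcal H(s)$ is close to $[I,G_1]$. So we may work in a strip $-\alpha\le\re s\le\beta'$.

Every vector $b$ is the boundary datum of some $X\in H^1$. Hence $\kappa(s)<\infty$ if and only if $[\Delta(s),G]$ has full rank. By \eqref{neumann}, $\kappa$ is then locally bounded. Moreover, $\mathcal H$ is almost periodic in $\im s$. A lower bound on $\mathcal H\mathcal H^*$ for large $|\im s|$ therefore holds on the whole strip. It suffices to show that, for large $|\im s|$, $\kappa$ is bounded if and only if $\mathcal H$ has a uniformly bounded right inverse.

Let $X$ solve the auxiliary problem with $f=0$, with datum $\xi$, and with $(g_0,g_1,h_0)$ taken from $Gu$, where $|\xi|+|u|\le1$. Limits below are uniform as $|\im s|\to\infty$ in the strip. By Lemma~\ref{lem:aux} and the ODE, $w$ and $z$ are bounded, $y=O(|s|^{-1/2})$ and $w'=O(|s|^{1/2})$. Set $\vartheta_j(x)=\int_0^x1/\lambda_j$. Then $\tilde z_j=e^{s\vartheta_j}z_j$ and its derivative are bounded.

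We use the following fact. Let $\vartheta'$ be real, Lipschitz and nonvanishing, let $\psi\in L^\infty$ be fixed, and let $\phi$ be bounded with $\|\phi'\|_\infty=o(|s|)$. Then $\int_0^x\psi e^{s\vartheta}\phi=o(1)$ uniformly in $x$. This follows by integration by parts if $\psi\in C^1$, and by density in $L^1$ in general.

Apply this in the equation for $\tilde z_j$, with $(\vartheta,\phi)=(\vartheta_j,w)$ and with $(\vartheta,\phi)=(\vartheta_j-\vartheta_i,\tilde z_i)$ for $i\ne j$. We get
\[\tilde z_j(x)=z_j(0)+\int_0^xE_{jj}\lambda_j^{-1}\tilde z_j+o(1),\]
and hence
\begin{equation}\label{wkb}
z_j(x)=z_j(0)\exp\int_0^x\frac{E_{jj}-s}{\lambda_j}+o(1).
\end{equation}
In particular,
\[z_-(1)=\mathcal E_-^{-1}\xi+o(1),\qquad z_+(1)=\mathcal E_+(Q_0\xi+G_0u)+o(1).\]
The defect in the remaining boundary condition, $z_-(1)-Q_1z_+(1)-R_1y(1)-G_1u$, is a linear function $\tilde{\mathcal H}(s)(\xi,u)$. We have shown that
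\[
\tilde{\mathcal H}(s)=\mathcal H(s)\operatorname{diag}(\mathcal E_-^{-1},-I)+o(1).
\]
So $\mathcal H$ has a uniformly bounded right inverse for large $|\im s|$ if and only if $\tilde{\mathcal H}$ has one.

Suppose it does. Given $f$, the function $F(s)f$ has norm and defect at most $C\|f\|$. We can cancel this defect with $|\xi|+|u|\le C\|f\|$, so $\kappa$ is bounded.

Conversely, suppose $\kappa$ is bounded. Apply Step 1 of the proof of Proposition~\ref{prop:hautus} to the input $h_1$. For each $v\in\C^{q_-}$ it gives a stationary solution with $f=0$, defect $v$ and $\|U\|+|u|\le C|v|$. By \eqref{wkb}, $|\xi|\le C\|z\|+o(|\xi|+|u|)$, so $|\xi|\le C|v|$. Thus $\tilde{\mathcal H}$ has a uniformly bounded right inverse. This completes the proof of Theorem~\ref{thm2}.\qed

\section{Optimality of the control time}\label{sec:opt}

In this section $D=0$ and the controls are those of Theorem~\ref{thm1}. We first use geometric optics, as is done on the torus in \cite{BKL}.

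\begin{proposition}
Assume \eqref{distinct}. Null controllability in time $T$ implies $T\ge\int_0^1dx/|\lambda_j|$ for every $j$. If $q_+=0$, then $T_*$ is therefore the minimal time for every choice of the couplings.
\end{proposition}

\begin{proof}
Suppose $T<|\vartheta_j(1)|$. Choose $\psi_0\in C_c^\infty(\R)$ such that
\[
\psi(t,x)=\psi_0(t-\vartheta_j(x))\,\lambda_j(x)^{-1}\exp\Big(-\int_0^xE_{jj}/\lambda_j\Big)
\]
is nontrivial and supported in $0<x<1$ for each $t\in[0,T]$. Set $\varphi=t-\vartheta_j(x)$ and $\psi_\omega=e^{i\omega\varphi}\psi$. Then
\[\partial_t\psi_\omega+\partial_x(\lambda_j\psi_\omega)+E_{jj}\psi_\omega=0.\]
Take $z_j(0)=\overline{\psi_\omega(0)}$, with the other components zero. Null controllability gives solutions with $U(T)=0$ and with $X$ bounded in $L^2((0,T)\times(0,1))$, uniformly in $\omega$. Testing the equation of $z_j$ against $\psi_\omega$ expresses $\|\psi(0)\|^2$ as a sum of integrals $\iint\phi\,e^{i\omega\varphi}g$. Here $\phi\in L^2$ is fixed, and $g$ is a component of $y$ or $w$, or is $z_i$ with $i\ne j$.

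We claim that these integrals tend to zero as $\omega\to\infty$, which is a contradiction. By density, we may take $\phi$ Lipschitz with compact support. For $z_i$, integrate by parts along $\partial_t+\lambda_i\partial_x$, using $\lambda_i\neq\lambda_j$. For $y$, integrate by parts in $x$. For $w$, integrate by parts in $x$, use that $w_x-y_t$ is bounded in $L^2$, and integrate by parts in $t$. Up to $O(1/\omega)$, this leaves an integral of the type already treated for $y$.
\end{proof}

When $q_+>0$, the transport time may no longer suffice. Let $0<x_0<1$ and consider
\begin{equation}\label{ex}
y_t=y_{xx}+\mathbf 1_{(0,x_0)}z,\quad z_t+z_x=0,\qquad y_x(t,0)=0,\quad z(t,0)=y(t,0),\quad y_x(t,1)=u(t).
\end{equation}
Here $\tau_-=0$ and $\tau_+=\rho\ell=1$, so $T_*=2$. Without the coupling $\mathbf 1_{(0,x_0)}z$, any time $T>1$ would suffice.

\begin{proposition}
System \eqref{ex} is not null controllable in any time $T<1+x_0$. Hence, for $d=\Lambda=1$, no time smaller than $T_*$ is valid for all couplings.
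\end{proposition}

\begin{proof}
We may assume $1<T<1+x_0$. Write $z(t,x)=v(t-x)$, so that $v(-x)=z(0,x)$ for $0<x<1$ and $v(t)=y(t,0)$ for $t>0$. Suppose $z(T)=0$. Then $v=0$ on $I=(T-1,T)$. For $t\in I$ and $x$ near $0$, the function $y$ solves the heat equation with zero Cauchy data at $x=0$, so it vanishes there.

The distribution $\tilde y=y_t+y_x$ satisfies
\[
\tilde y_t-\tilde y_{xx}=-v(t-x_0)\,\delta(x-x_0).
\]
It is analytic in $x$ on $I\times(0,x_0)$, so it vanishes on that set. Its odd part $\psi=\tilde y(t,x)-\tilde y(t,2x_0-x)$ solves the homogeneous heat equation near $x=x_0$, and is therefore smooth. The distribution $\tilde y-\mathbf 1_{x>x_0}\psi$ is supported on the line $x=x_0$, and its image under the heat operator is
\[\big(\psi_x(t,x_0)-v(t-x_0)\big)\,\delta(x-x_0).\]
The heat operator raises by two the transversal order of a nonzero distribution supported on this line. So both distributions vanish, and $v(t-x_0)$ is smooth on $I$. Thus $z(0,\cdot)$ is smooth on $(0,1+x_0-T)$, which fails for general initial states.
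\end{proof}

\section{Proof of Lemma \ref{lem:aux}}\label{sec:tech}

Choose $\varrho'>\max(\sqrt{d_{\max}}/\lambda_-)$, and set $\gamma=\gamma_s+\gamma_0$, where $\gamma_0\ge1$ will be fixed below. By the choice of $\varrho$ and $\varrho'$, there is $c>0$, independent of $\gamma_0$, such that
\[
\re\mu/\sqrt{d_{\max}(x)}-\gamma(x)\ge c\nu,\qquad|\mu|\le2\nu
\]
for $s\in\mathcal P$ and $x\in[0,1]$, once $R$ is large. The constants $C$ below are also independent of $\gamma_0$.

Consider a solution whose data have total size at most $1$, and use the variables of \eqref{diag}. A tilde denotes multiplication by $\exp(-\int_0^x\gamma)$. Set
\[
\mathsf Y=\|\tilde Y\|_\infty,\qquad\mathsf Z=\|\tilde z\|_\infty,\qquad\mathsf S=1+\mathsf Z+\mathsf Y/\nu .
\]
Integrate the equation for $Y_-$ forward from $0$, and the equation for $Y_+$ backward from $1$. This gives
\begin{equation}\label{dich}
|\tilde Y_-(x)|\le e^{-c\nu x}|\tilde Y_-(0)|+C\mathsf S,\qquad|\tilde Y_+(x)|\le e^{-c\nu(1-x)}|\tilde Y_+(1)|+C\mathsf S .
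\end{equation}

At either end we have $\Pi_ey=0$ and $|(I-\Pi_e)w|\le C(1+|y|+|z|)$. Hence
\[
\big||Y_+|^2-|Y_-|^2\big|=4\,|\re\langle\mu y,w\rangle|\le C|Y|\big(1+|z|+|Y|/\nu\big).
\]
For large $\nu$ it follows that
\[|\tilde Y_-(0)|\le C(|\tilde Y_+(0)|+1+\mathsf Z),\qquad |\tilde Y_+(1)|\le C(|\tilde Y_-(1)|+1+\mathsf Z).\]
Insert \eqref{dich} and absorb the terms containing $e^{-c\nu}$ or $1/\nu$. We obtain
\begin{equation}\label{YZ}
\mathsf Y\le C(1+\mathsf Z).
\end{equation}

The Hermitian part of $-s\Lambda^{-1}$ is at most $\gamma-\gamma_0$. The conditions at $x=0$ give $|z(0)|\le C(1+\mathsf Y/\nu)$. Integrating the equation for $z$ forward from $0$, we get
\[
\mathsf Z\le C(1+\mathsf Y/\nu)+C(\mathsf Y+\mathsf Z)/\gamma_0 .
\]
Fix $\gamma_0$ large, and then $R$ large. Together with \eqref{YZ}, this yields $\mathsf Y+\mathsf Z\le C$. Since $\int_0^1\gamma=\tau(s)+\gamma_0$, both estimates of the lemma follow.

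By homogeneity, zero data give the zero solution. There are $2p+q$ boundary conditions for an ODE of dimension $2p+q$, so uniqueness implies existence. Holomorphy follows from Cramer's rule.\qed

\section{Conclusion}\label{sec:con}

Every system of the form \eqref{sys}--\eqref{bc} can be stabilized in finite time from one end, whatever the couplings and the constant delay. For general inputs, Theorem~\ref{thm2} determines the achievable decay rates and decides null controllability. The feedback is a sampled linear function of the full state and of the recent inputs.

Three questions remain open. When $q_+>0$, we do not determine the minimal time of an individual system. Vanishing transport speeds, which are relevant to the degenerate model mentioned in \cite{PT}, are excluded. Finally, time-dependent couplings, which arise in nonlinear problems, are beyond the reach of the Laplace transform used here.

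\end{document}
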